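# Hyper-Kähler geometry of N=4, d=1 nonlinear supermultiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sigma models obtained by dualizing the auxiliary fields of any number $n$ of $N=4$, $d=1$ nonlinear $({\bf 3,4,1})$ multiplets. We find the general Fayet–Iliopoulos term and prove that dualizing such terms never gives a torsion-free model. The same terms nevertheless define another dualization, which is always hyper-Kähler. Locally it produces every hyper-Kähler model whose kinetic term does not mix auxiliary fields with velocities. In each dimension $4n$ it contains an explicit rational metric with holonomy $Sp(n)$ and no Killing vector, even locally. Finally, with no assumption on the kinetic term, we prove that a complete hyper-Kähler manifold carrying one nonlinear multiplet on an open set has a flat factor in its universal cover.

## 1 Introduction

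In one dimension extended supersymmetry can close off shell on nonlinear multiplets, whose target spaces need not resemble those of linear ones. The field content $({\bf 3,4,1})$ is the basic test case. Dualizing the auxiliary fields of linear multiplets gives the generalized Gibbons–Hawking metrics [1, 2, 3]. For one nonlinear multiplet [4, 5], Bellucci and Krivonos [6] found the general Fayet–Iliopoulos (FI) term, dualized it, and argued that the result is never hyper-Kähler. They noted a conflict with the $N=2$, $d=4$ nonlinear multiplet, whose Legendre transform does give hyper-Kähler metrics [7, 8]. They left this paradox open, together with the construction of dualizations without isometries. Earlier, Lindström, Kim and Roček [8] had asked which sigma models admit a nonlinear multiplet formulation.

For four-dimensional targets the relevant geometry is known. It is a case of Calderbank's affine monopole construction [9], and is the Beltrami field ansatz of Pantilie and Wood [10]. These two authors also excluded such fibrations of compact Einstein four-manifolds over $S^3$ [11]. Explicit four-dimensional hyper-Kähler metrics without Killing vectors were obtained by another method in [12]. In higher dimensions, Bielawski [13] developed monopoles and hypercomplex extensions for a class of bases that includes products of three-spheres.

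The aim of this paper is to treat any number $n$ of nonlinear multiplets. Section 2 gives their general FI term. Section 3 proves the no-go statement of [6], in its correct form, for all $n$. It then classifies the hyper-Kähler dualizations with an unmixed kinetic term, a restriction that is automatic for $n=1$. The idea of producing hyper-Kähler metrics from this multiplet belongs to [7], and for $n=1$ the classification reduces to [9, 10]. Section 4 exhibits a rational metric with full holonomy and no isometry in every dimension $4n$. Section 5 determines all complete hyper-Kähler manifolds that carry a nonlinear multiplet.

## 2 N=4 nonlinear multiplets and their FI terms

We take $n$ superfields $N_a$ with values in $SU(2)$, each obeying [5]

$$N^{\alpha(k}D^lN^{m)}_\alpha=N^{\alpha(k}\bar D^lN^{m)}_\alpha=0 . \tag{2.1}$$

Let $e_a^i$, $i=1,2,3$, be the real components of the Maurer–Cartan form $N^{\alpha k}dN_\alpha^m$ of the $a$-th multiplet. Let $E_{ai}$ be the dual vector fields on $(S^3)^n$. We normalize the forms by

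$$de_a^i=\tfrac12\epsilon_{ijk}\,e_a^j\wedge e_a^k,\qquad e_a^+\equiv e^1_a+ie^2_a,\qquad de_a^+=ie_a^3\wedge e_a^+ . \tag{2.2}$$

Repeated indices are summed unless they are free on the other side of the equation. Sections 2 and 3 are local.

The constraints (2.1) remove the isospin $3/2$ part of the spinor components of $e_a^i$. In a suitable real basis $D_0,D_j$ of spinor derivatives they read

$$e_a^i(D_0)=\psi_a^i,\qquad e_a^i(D_j)=\delta_{ij}\psi_a^0+\epsilon_{ijk}\psi_a^k . \tag{2.3}$$

A $({\bf 4n,4n,0})$ multiplet is a superfield $x$ obeying $D_jx=I_jD_0x$. It takes values in a hypercomplex manifold $M$, with $I_1I_2=I_3$ [14, 15]. By a *dualization* we mean any expression $N_a=N_a(x)$ that solves (2.3) and identifies the two sets of $4n$ fermions. Equivalently, $M$ has a coframe $(\sigma_a,e_a^i)$ with

$$e_a^i\circ I_j=\delta_{ij}\sigma_a+\epsilon_{ijk}e_a^k . \tag{2.4}$$

The dual frame is then of the form $(T_a,I_iT_a)$. Up to normalization and fermion bilinears, the auxiliary field of $N_a$ becomes $\sigma_a(\dot x)$.

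The kinetic term is a metric $g$ that is Hermitian for all $I_j$. We put $\omega_i=g(I_i\cdot,\cdot)$ and $\omega_+=\omega_1+i\omega_2$. These forms determine the metric through

$$\omega_2=-\omega_1(I_3\cdot,\cdot),\qquad g=\omega_3(\cdot,I_3\cdot). \tag{2.5}$$

We call the model *hyper-Kähler* if it is torsion free, that is, if $d\omega_i=0$. This condition already implies that the $I_j$ are integrable [16, Lemma 6.8], and every such metric defines an $N=4$ action [14].

The simplest example is

$$\sigma_a=\frac{ds_a}{s_a},\qquad g_0=\sum_a\Big(\frac{ds_a^2}{s_a}+s_a\,e_a^ie_a^i\Big),\qquad \omega_i=d(s_ae_a^i). \tag{2.6}$$

Since $e^ie^i$ is the metric of a sphere of radius 2, this is flat $\mathbb H^n$. We choose coordinates $q_a$, with $|q_a|^2=4s_a$, in which the $I_j$ act by left multiplication by the imaginary units. Functions on $(S^3)^n$ are functions of degree zero in each $q_a$.

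We shall need the following Poincaré lemma. If $\beta$ is a complex one-form on $(S^3)^n$, and $\equiv$ means equality modulo the $e_a^+$, then

$$d\beta\equiv0\quad\Longrightarrow\quad\beta\equiv df\ \text{ for some function } f. \tag{2.7}$$

Indeed, in Hopf coordinates $e_a^+=2e^{-i\varphi_a}dw_a/(1+|w_a|^2)$. Integration along the $\varphi_a$ removes the $d\varphi_a$ components of $\beta$. The $d\bar w_a$ components are then independent of $\varphi$ and form a $\bar\partial$-closed form, so the Dolbeault lemma applies.

An FI term is a Lagrangian linear in auxiliary fields and velocities, plus fermion bilinears, which varies into a time derivative. Its bosonic part is $B(\dot x)$, where

$$B=V_a\sigma_a+\alpha , \tag{2.8}$$

and the functions $V_a$ and the one-form $\alpha$ live on $(S^3)^n$. In the variables (2.6) this is a coupling to an abelian gauge field. Such a coupling has an $N=4$ completion exactly when $F=dB$ is invariant under all three $I_j$ (see [4, 15]).

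Invariance of a two-form $F$ requires that $F(T_a,I_iT_b)$ be symmetric in $a,b$. It also requires, for cyclic $(ijk)$ and with no summation,

$$F(I_iT_a,I_iT_b)=F(T_a,T_b),\qquad F(I_jT_a,I_kT_b)=-F(T_a,I_iT_b).$$

These conditions leave $2n^2+n=\dim\mathfrak{sp}(n)$ free components, so they are also sufficient. For $F=dV_a\wedge\sigma_a+d\alpha$ they become

$$c^i_{ab}=c^i_{ba},\qquad d\alpha=\tfrac12\epsilon_{ijk}\,c^i_{ab}\,e_a^j\wedge e_b^k,\qquad\text{where } c^i_{ab}=E_{bi}V_a . \tag{2.9}$$

These abelian monopole equations (compare [13]) can be solved by one function. They imply $d(\alpha-iV_ae_a^3)\equiv0$. By (2.7), $\alpha-iV_ae_a^3\equiv d(\chi-ih)$ with $\chi$ and $h$ real. Dropping the total derivative $d\chi$, we obtain

$$V_a=E_{a3}h,\qquad \alpha=(E_{a2}h)\,e_a^1-(E_{a1}h)\,e_a^2,\qquad B=dh\circ I_3 . \tag{2.10}$$

For any $h$, the forms $F=d(dh\circ I_3)$ and $I_1^*F$ are $I_3$-invariant. They are therefore determined by their values on pairs $(Y,I_3Y)$. For constant $Y\in\mathbb H^n$ these values are $-(\partial_Y^2+\partial^2_{I_3Y})h$ and $(\partial_{I_1Y}^2+\partial^2_{I_2Y})h$. Hence $F$ is invariant under all $I_j$ exactly when

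$$\big(\partial_Y^2+\partial_{I_1Y}^2+\partial_{I_2Y}^2+\partial_{I_3Y}^2\big)h=0\qquad\text{for all }Y. \tag{2.11}$$

Thus *the general FI term is (2.10), where $h$ has degree zero in each $q_a$ and is harmonic on every quaternionic affine line.* For $n=1$, (2.11) is the Laplace equation on $S^3$, in agreement with [6].

## 3 Towards N=4 hyper-Kähler sigma models

We first show why the dualization of [6] cannot remove the torsion, and then find the dualizations that do.

Take $n$ FI terms with an invertible matrix $V_{ca}$ and set

$$V_{ca}\sigma_a+\alpha_c=du_c . \tag{3.1}$$

Let $g$ be any kinetic term of the original multiplets, so that it does not depend on $u$. Suppose that $d\omega_i=0$. The form $\omega_+^n$ is nonzero and of type $(2n,0)$ for $I_3$, so

$$\omega_+^n=P\bigwedge_a\big((\sigma_a+ie_a^3)\wedge e_a^+\big),\qquad P=\omega_+^n(T_1,I_1T_1,\dots,T_n,I_1T_n)\neq0 .$$

Applying $I_1$ to all the arguments leaves $P$ unchanged, while $I_1^*\omega_+=\bar\omega_+$. Hence $P$ is real.

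The commuting fields $\partial/\partial u_c$ preserve $\omega_+$. Contracting all of them with $\omega_+^n$ therefore gives a closed form $We_1^+\wedge\dots\wedge e_n^+$, with $W$ real and nonzero. By (2.2), closure requires $dW(I_3T_1)+iW=0$, which is impossible. Thus *the dualization (3.1) never gives a hyper-Kähler model, for any $n$ and any kinetic term.*

This statement concerns the complex structures that define the supersymmetry. The stronger claim of [6], that the bosonic metric itself cannot be hyper-Kähler, fails. To see this, write

$$e^ie^i=4(d\xi^2+\sin^2\!\xi\,d\Omega^2),\qquad d\Omega^2=d\vartheta^2+\sin^2\!\vartheta\,d\phi^2,$$

and take $V=\cot\xi$. Then (3.1) gives $\sigma=\pm2\tan\xi\,(d\psi+\cos\vartheta\,d\phi)$, with $\psi$ a rescaled $u$. Putting $r^2=4\cot\xi$, we find

$$\frac{\cot\xi}{4\sin^2\xi}(\sigma^2+e^ie^i)=\frac{dr^2}{1+16/r^4}+\frac{r^2}{4}\Big[d\Omega^2+\Big(1+\frac{16}{r^4}\Big)(d\psi+\cos\vartheta\,d\phi)^2\Big].$$

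This is the Eguchi–Hanson metric with the sign of its parameter reversed, which also appears in [8]. Its parallel complex structures differ from the $I_j$.

We now drop (3.1) and allow any dualization. We assume that the kinetic term is *unmixed*, meaning $g(T_a,I_iT_b)=0$. It then contains no products of auxiliary fields with velocities. This holds automatically for $n=1$, and it is the form taken by the metrics of [1, 2]. Then

$$g=G_{ab}(\sigma_a\sigma_b+e_a^ie_b^i),\qquad \omega_i=G_{ab}\big(\sigma_a\wedge e_b^i+\tfrac12\epsilon_{ijk}e_a^j\wedge e_b^k\big), \tag{3.2}$$

where the positive symmetric matrix $G$ may depend on all $4n$ coordinates.

Suppose that $d\omega_i=0$. The fields $X_a=(G^{-1})_{ab}T_b$ are tangent to the fibres of $M\to(S^3)^n$ and obey $\iota_{X_a}\omega_i=e_a^i$. Hence $\mathcal L_{X_a}\omega_i=de_a^i$, and

$$\iota_{[X_a,X_b]}\omega_i=\mathcal L_{X_a}e_b^i-\iota_{X_b}de_a^i=0 .$$

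So there are fibre coordinates $s_a$ with $X_a=\partial/\partial s_a$. The forms $\beta_i=\omega_i-d(s_ae_a^i)$ are closed and annihilated by every $X_a$. They therefore live on $(S^3)^n$.

By (3.2), $\omega_+=G_{ab}(\sigma_b+ie_b^3)\wedge e_a^+$, so $\beta_1+i\beta_2\equiv0$. Applying (2.7) to a primitive of this form gives $\beta_1+i\beta_2=d(p_ae_a^+)$, with complex functions $p_a$ on the base. We absorb ${\rm Re}\,p_a$ into $s_a$ and write $V_a={\rm Im}\,p_a$ and $\beta_3=d\alpha$. Then

$$\omega_+=d\big((s_a+iV_a)e_a^+\big),\qquad \omega_3=d(s_ae_a^3+\alpha). \tag{3.3}$$

By Cartan's lemma, the two expressions for $\omega_+$ agree exactly when

$$G_{ab}(\sigma_b+ie_b^3)=ds_a+i\,dV_a+(is_a-V_a)e_a^3+S_{ab}e_b^+$$

for a complex symmetric matrix $S$. Put $c^i_{ab}=E_{bi}V_a$ as before. The imaginary part of this equation gives $S=-c^2-ic^1$ and determines $G$. The real part determines $\sigma_a$. The result is

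$$G_{ab}=s_a\delta_{ab}+c^3_{ab},\qquad G_{ab}\sigma_b=ds_a+\gamma_a,\qquad \gamma_a=c^1_{ab}e_b^2-c^2_{ab}e_b^1-V_ae_a^3 . \tag{3.4}$$

Symmetry of $S$ and $G$ is the first equation of (2.9). The two expressions for $\omega_3$ agree exactly when

$$d\alpha=\gamma_a\wedge e_a^3+c^3_{ab}\,e_a^1\wedge e_b^2 ,$$

which is the second equation of (2.9).

Conversely, take any solution of (2.9) and define $G$ and $\sigma_a$ by (3.4). The same comparison shows that the forms (3.2) equal the closed forms (3.3). Moreover, $G$ is positive once all the $s_a$ are large.

Thus we have proved the following. *The hyper-Kähler dualizations of $n$ nonlinear multiplets with unmixed kinetic term are, locally, exactly the metrics*

$$g=G_{ab}\,e_a^ie_b^i+(G^{-1})_{ab}(ds_a+\gamma_a)(ds_b+\gamma_b) \tag{3.5}$$

*on the region $G>0$. Here $G$ and $\gamma_a$ are given by (3.4), $V_a=E_{a3}h$, and $h$ is any solution of (2.11) of degree zero in each $q_a$.*

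The function that specifies the general interaction thus also specifies the general hyper-Kähler metric of this type. The new scalars enter $G$ explicitly, so they are not cyclic, and (3.1) misses these models. This removes the paradox of [6]: the $N=4$ nonlinear multiplet does support hyper-Kähler geometry.

## 4 Sigma models without isometries

In this section we show that (3.5) need have no isometry at all, and need not be a product of lower-dimensional metrics.

The functions

$$z_a=\frac{q_a^0+iq_a^1}{q_a^2+iq_a^3},\qquad \tilde z_a=\frac{q_a^0+iq_a^2}{q_a^3+iq_a^1}$$

have degree zero and are holomorphic for $I_1$ and $I_2$ respectively. Holomorphic functions are harmonic on quaternionic lines, so (2.11) is solved by

$$h={\rm Re}\Big[\sum_{a=1}^n\Big(z_a+\frac1{z_a}+\tilde z_a\Big)+\sum_{a=1}^{n-1}\frac1{z_a-z_{a+1}}\Big]. \tag{4.1}$$

The corresponding metric $g$ is rational on $(S^3)^n\times\mathbb R^n$. Its domain is connected, because the poles have codimension two and the condition $G>0$ defines nonempty convex fibres.

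We shall reduce both questions to the linearized curvature. Fix a small ball in the flat model (2.6), with closure away from the poles. For small $\varepsilon>0$, let $g_\varepsilon$ be the metric (3.5) built from $\varepsilon h$ on this ball. By (3.3), $g_\varepsilon$ is the pullback of $\varepsilon g$ under $s\mapsto s/\varepsilon$. Its curvature is $R_\varepsilon=\varepsilon R_1+O(\varepsilon^2)$.

The first variation of $(\omega_1,\omega_2,\omega_3)$ is $d(-V_ae_a^2,\ V_ae_a^1,\ \alpha)$. The flat-space vector field $Z=V_aI_3X_a$ generates the variation $d(-V_ae_a^2,\ V_ae_a^1,\ -V_a\sigma_a)$, which contributes no curvature. The difference is $(0,0,d(dh\circ I_3))$. By (2.5) it leaves $I_3$ fixed, and it changes the Kähler potential by a multiple of $h$. Therefore

$$R_1(Y,I_3Y,I_3Y,Y)=\kappa\,(\partial_Y^2+\partial_{I_3Y}^2)^2h \tag{4.2}$$

with a nonzero constant $\kappa$. A Kähler curvature tensor is determined by these values. Hence $R_1$ extends to a rational tensor on $\mathbb H^n$ with values in $\mathfrak{sp}(n)$.

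The polar set of $h$ consists of the $n-1$ quadrics $z_a=z_{a+1}$ and the linear subspaces

$$q_a\in\langle1,{\bf i}\rangle,\qquad q_a\in\langle{\bf j},{\bf k}\rangle,\qquad q_a\in\langle1,{\bf j}\rangle . \tag{4.3}$$

Near a generic point $p$ of any component, $h={\rm Re}(1/f)+\text{smooth}$. Here $f$ is holomorphic for $I_1$ or $I_2$, with $f(p)=0$ and $df_p\ne0$. Choose $v$ with $df_p(v)=1$. By (4.2), the limit $\rho=\lim_{\tau\to0}\tau^5R_1(p+\tau v)$ exists and satisfies

$$\rho(Y,I_3Y,I_3Y,Y)=24\kappa\,{\rm Re}\Big[\big(df_p(Y)^2+df_p(I_3Y)^2\big)^2\Big]. \tag{4.4}$$

Let $Y_0$ be the gradient of ${\rm Re}f$ at $p$, and let $\ell$ be the quaternionic line it spans. The right side of (4.4) depends only on the projection of $Y$ to $\ell$, so $\rho$ is supported on $\ell$. Also $\rho\neq0$, since $df_p(Y_0)$ is real and nonzero while $df_p(I_3Y_0)=0$. In particular, $|R_1|$ is locally unbounded exactly on the polar set.

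Suppose now that $g$ has a nonzero local Killing field. On an analytic manifold such a field extends along every path [17], so each $g_\varepsilon$ has one on our ball. Call it $K_\varepsilon$, and normalize $(K_\varepsilon,\nabla K_\varepsilon)$ to unit length at the centre.

This pair obeys the linear Killing transport equations, whose coefficients converge smoothly as $\varepsilon\to0$. A subsequence therefore converges to a nonzero Killing field $K_0$ of flat space. From $\mathcal L_{K_\varepsilon}R_\varepsilon=0$ we obtain $\mathcal L_{K_0}R_1=0$, which holds on all of $\mathbb H^n$ by rationality.

The flow of $K_0$ preserves $|R_1|$. It therefore preserves the polar set and each of its components. The first two subspaces in (4.3) meet in $q_a=0$. So $K_0$ is linear and skew, and it preserves each factor $\mathbb H_a$ together with the three planes (4.3) in it. It then preserves the lines through $1$ and ${\bf j}$, and so annihilates them. Being skew on the first two planes, it also annihilates ${\bf i}$ and ${\bf k}$. Thus $K_0=0$, a contradiction.

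Next, let $\mathfrak h_\varepsilon$ be the holonomy algebra of $g_\varepsilon$ at the centre of the ball. By analyticity it has the same dimension as the holonomy algebra of $g$. Along a subsequence it converges to a subalgebra $\mathfrak h_0\subset\mathfrak{sp}(n)$ of that dimension.

Parallel transport tends to the identity as $\varepsilon\to0$. So $\mathfrak h_0$ contains the image of $R_1(x)$ for every $x$ in the ball, and by rationality for every $x$ off the poles. Hence it contains the image of each $\rho$.

Now $\rho$ is a nonzero symmetric endomorphism of $\mathfrak{sp}(\ell)\cong\mathfrak{su}(2)$. It is traceless, because hyper-Kähler curvature tensors have zero scalar curvature. Its rank is therefore at least two, and its image generates $\mathfrak{sp}(\ell)$.

The subspaces (4.3) give $\ell=\mathbb H_a$, so $\mathfrak h_0$ contains $\bigoplus_a\mathfrak{sp}(\mathbb H_a)$. The off-diagonal blocks of $\mathfrak{sp}(n)$ are inequivalent irreducible modules of this subalgebra. The $a$-th quadric gives a line $\ell\subset\mathbb H_a\oplus\mathbb H_{a+1}$ different from both summands, so $\mathfrak{sp}(\ell)$ is not block diagonal. Hence $\mathfrak h_0$ contains every block $(a,a+1)$. Together with the diagonal these generate $\mathfrak{sp}(n)$.

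Thus, *for every $n\ge1$, the rational hyper-Kähler metric defined by (3.5) and (4.1) has holonomy $Sp(n)$ and has no nonzero Killing field on any open set.*

## 5 Complete target spaces

We now make no assumption on the kinetic term or on the number of multiplets. Let $M$ be a connected complete hyper-Kähler manifold of any dimension. Suppose that some nonconstant $N(x)$ obeys the constraints (2.3) on a connected open set $U$.

Equivalently, (2.4) holds for one multiplet. The vector field $X$ dual to $\sigma$ then satisfies

$$\iota_X\omega_i=e^i,\qquad de^i=\tfrac12\epsilon_{ijk}e^j\wedge e^k . \tag{5.1}$$

We shrink $U$ so that $X\neq0$, and put $s=1/|X|^2$. Let $Q$ be the span of $X$ and the $I_iX$. Then

$$g=s(\sigma^2+e^ie^i)+g',\qquad \omega_i=s(\sigma\wedge e^i+de^i)+\omega_i',$$

where the primed tensors have kernel $Q$.

By (5.1), $\mathcal L_X\omega_i=de^i$ and $\mathcal L_Xe^i=0$. So the flow of $X$ obeys $\Phi_\tau^*\omega_i=\omega_i+\tau\,de^i$. Since the forms determine the metric,

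$$\Phi_\tau^*g=(s+\tau)\,e^ie^i+\frac{(s\sigma)^2}{s+\tau}+g' .$$

Contracting with $X$ shows that $\Phi_\tau^*s=s+\tau$ and that $s\sigma$ is invariant. Then $g'$ and $\omega_i'$ are invariant too. We may therefore take $U$ to be the product of a ball $\Sigma$ with an interval, with $X=\partial_s$ and

$$g=s\,e^ie^i+\frac{(ds+\gamma)^2}{s}+g',\qquad \omega_i=d(se^i)+\gamma\wedge e^i+\omega_i' . \tag{5.2}$$

Here $e^i$, $\gamma$, $g'$ and $\omega_i'$ all live on $\Sigma$.

The condition $d\omega_i=0$ does not involve $s$. Hence (5.2) is hyper-Kähler on all of $\Sigma\times(0,\infty)$. We now use two standard facts:

- Ricci-flat metrics are analytic [18].
- A local isometry from a connected open subset of a simply connected analytic manifold into a complete analytic one extends to the whole manifold [19, Ch. VI, §6].

So $\Sigma\times(0,\infty)$ maps locally isometrically into $M$. The coordinate lines reach $s=0$ in finite length $\int ds/\sqrt s$, so their images stay in compact sets. *The curvature of (5.2) must therefore remain bounded along each such line as $s\to0$.*

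We compute one sectional curvature. Write $\gamma=\gamma_ie^i+\gamma'$, where $\gamma'$ annihilates $Q$. The functions $\gamma_i$ and the norm $|\gamma'|$ do not depend on $s$.

The form $\iota_X\omega_+=e^+$ is of type $(1,0)$ for $I_3$ and is proportional to $dw$. Hence $w$ is holomorphic, and $X-iI_3X$ is proportional to its holomorphic Hamiltonian field. So $X$ and $I_3X$ are tangent to complex curves.

On such a curve $e^1$, $e^2$ and $g'$ vanish, and $e^3=dy$ is closed. The induced metric and its Gauss curvature are

$$s\,dy^2+\frac{(ds+\gamma_3(y)\,dy)^2}{s},\qquad k=-\frac{\gamma_3^2}{s^3}-\frac{\partial_y\gamma_3}{2s^2}.$$

The second fundamental form follows from

$$g(\nabla_XX,\cdot)=\mathcal L_X\sigma-\tfrac12d|X|^2=-\frac{\sigma}{2s}-\frac{\gamma}{2s^2}.$$

For the unit vector $\nu=\sqrt s\,X$, taking the normal part gives

$$|{\rm II}(\nu,\nu)|^2=\frac{\gamma_1^2+\gamma_2^2}{4s^3}+\frac{|\gamma'|^2}{4s^2}.$$

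By the Gauss equation for a complex curve, the ambient sectional curvature of the plane $(X,I_3X)$ is

$$k+2|{\rm II}(\nu,\nu)|^2=\frac{\gamma_1^2+\gamma_2^2-2\gamma_3^2}{2s^3}+\frac{|\gamma'|^2-\partial_y\gamma_3}{2s^2}. \tag{5.3}$$

Both numerators are independent of $s$, so both must vanish.

The equations (5.1) are covariant under constant $SO(3)$ rotations. At any chosen point we may thus arrange $\gamma_1=\gamma_2=0$, and the first numerator then gives $\gamma_3=0$. Hence the $\gamma_i$ vanish identically. The second numerator now gives $\gamma'=0$.

With $\gamma=0$, the forms $\omega_i'$ in (5.2) are closed. Their kernel $Q$ is therefore integrable, and they descend, together with $g'$, to its local leaf space. So (5.2) is the Riemannian product of that leaf space with the flat metric $ds^2/s+s\,e^ie^i$. By analyticity the four parallel fields of the flat factor extend to the universal cover, which splits by de Rham's theorem [19].

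Thus we have proved the following. *A complete hyper-Kähler manifold carries a nonconstant nonlinear multiplet on some open set if and only if its universal cover is $\mathbb H\times M'$. Locally the multiplet is then the standard one (2.6) on a flat factor.* The "if" part is the example (2.6).

For a dualization of $n$ multiplets, the $n$ spaces $Q$ span the tangent space, and each of them is spanned by parallel fields. Hence *a hyper-Kähler dualization, mixed or unmixed, that extends to a complete hyper-Kähler manifold is flat.*

## Conclusion

We have extended the FI terms of [6] to any number of nonlinear multiplets and determined their relation to hyper-Kähler geometry. Equating them to time derivatives always leaves torsion. Inserting them into (3.5) always gives a hyper-Kähler metric, and locally gives all those with unmixed kinetic term. These metrics can have full holonomy and no isometries in every dimension $4n$.

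Globally the nonlinear multiplet is rigid. Linear multiplets describe many complete curved hyper-Kähler manifolds, whereas a nonlinear one describes only a flat factor. This answers the question of [8] for complete hyper-Kähler targets, when the multiplet is realized as a composite superfield obeying its constraints.

Two problems remain open. For $n>1$ we have not classified the incomplete models with mixed kinetic terms. Such models exist, for example flat $\mathbb H^2$ with a constant quaternionic Hermitian metric that is not real. It would also be useful to have an off-shell $N=8$, $d=1$ action for the metrics (3.5).
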